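\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\NS}{\mathrm{NS}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sk}{Sk}

\begin{document}
\title[The limits of universality for the nonstationary ideal]{The limits of universality for the\\ nonstationary ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Burke, every normal tower of inaccessible height is a canonical projection of the nonstationary ideal NS. We prove the converse in ZFC: at every other limit height above $\omega$ there is a normal tower that is not such a projection. We also obtain ZFC counterexamples among short ideal extenders. This answers a question of Cox. We then strengthen Cox's characterization of supercompactness by extenders that are canonical projections of NS. The extenders need not be short, and the characterization holds level by level, with bounds on their length that are optimal under GCH. At inaccessible lengths we determine exactly which extenders are canonical projections of NS. Finally, answering another question of Cox, we show that a precipitous $\omega$-cofinal tower can have only nonstationarily many self-generic structures.
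\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Extending a result of Foreman on ultrafilters, Burke showed that restrictions of the generalized nonstationary ideal account for all normal ideals and for many towers.

\begin{theorem}[Burke~\cite{Burke}]\label{thm_Burke}
Every normal ideal, and every normal tower of inaccessible height, is a canonical projection of $\NS$.
\end{theorem}

Cox~\cite{Cox} asked which other \emph{normal systems of filters} are canonical projections of NS. These systems, due to Audrito--Steila~\cite{AS}, include towers of any height, extenders, and the ideal extenders of Claverie~\cite{Claverie}. Cox proved that precipitous $\omega$-cofinal towers are canonical projections of NS, and he found the following connection with large cardinals.

\begin{theorem}[Cox~{\cite[Theorem 4.2]{Cox}}]\label{thm_Cox}
$\kappa$ is supercompact if and only if there are short extenders with critical point $\kappa$, of arbitrarily large length, that are canonical projections of $\NS$.
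\end{theorem}

All the examples in \cite{Cox} of systems that are not canonical projections of NS require large cardinals. Question 6.1 of that paper asks whether it is consistent that there are no examples at all. As far as we know this has remained open. We prove the following.

\begin{enumerate}
\item \textbf{Burke's theorem is optimal in ZFC.} For a limit ordinal $\lambda>\omega$, all normal towers of height $\lambda$ are canonical projections of NS if and only if $\lambda$ is inaccessible. In addition, every regular $\kappa\ge\omega_2$ is the critical point of short ideal extenders that are not canonical projections of NS. So Cox's question has a negative answer. See Section~\ref{sec_ZFC}.

\item \textbf{Theorem~\ref{thm_Cox} holds locally and without shortness.} Let $\gamma=\gamma^{<\kappa}\ge\kappa$. If a single extender with critical point $\kappa$ and length at least $(2^\gamma)^+$ is a canonical projection of NS, then $\kappa$ is $\gamma$-supercompact. Under GCH, length $\gamma^++1$ suffices, whereas length $\gamma^+$ need not. Conversely, $\gamma$-supercompactness yields such an extender of length $\gamma^+$, but need not yield one of length $\gamma^++1$. An extender of inaccessible length $\lambda$ is a canonical projection of NS exactly when its restriction to each cardinal $\gamma<\lambda$ is derived from an embedding with $\gamma$-closed target. See Section~\ref{sec_Super}.

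\item \textbf{Cox's theorem on precipitous towers has two limitations.} Relative to a supercompact cardinal, it fails at heights of cofinality $\omega_1$, and its conclusion cannot be strengthened to give self-generic structures. The latter answers Question 6.3 of \cite{Cox}. See Section~\ref{sec_Precip}.
\end{enumerate}

Our notation for large cardinals follows Kanamori~\cite{Kanamori}. A set $S\subseteq\wp(Y)$ is \textbf{stationary} if every $F:[Y]^{<\omega}\to Y$ has a closure point in $S$, and \textbf{almost all} means all but nonstationarily many. Normal filters are fine and countably complete. The letter $\chi$ denotes a sufficiently large regular cardinal. If $X$ is a set of ordinals or an elementary submodel of $H_\chi$, then $\pi_X$ is its transitive collapsing map, so $\pi_X(\alpha)=\otp(X\cap\alpha)$ for ordinals $\alpha\in X$. For regular uncountable $\kappa\le\gamma$ we put
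\[
Z_{\kappa,\gamma}:=\{x\subseteq\gamma \ :\ |x|<\kappa\text{ and }\omega\subseteq x\cap\kappa\in\kappa\}.
\]

\section{Towers, extenders and projections of NS}\label{sec_Prelim}

We need only two kinds of normal systems. The descriptions below are equivalent to those in \cite{Cox}; see Definition 2.6 and Section 2.1 of \cite{AS}, and Section 2 of \cite{Cox}.

A \textbf{normal tower of height $\lambda$} is a sequence $\langle F_a : a\in V_\lambda\rangle$ in which $F_a$ is a proper normal filter on $\wp(a)$, and $F_b$ projects to $F_a$ under $x\mapsto x\cap a$ whenever $a\subseteq b$. Suppose $\lambda>\omega$ is a limit ordinal and $\Lambda=|V_\lambda|$. A wellorder of $V_\lambda$ that respects rank has order type $\Lambda$, and it identifies the members of $V_\lambda$, viewed as subsets of $V_\lambda$, with the bounded subsets of $\Lambda$. We may therefore present a tower of height $\lambda$ as a coherent sequence of normal filters $F_\gamma$ on $\wp(\gamma)$, for cofinally many $\gamma<\Lambda$. The identification does not affect the notions below, since almost all $X\prec H_\chi$ contain the wellorder.

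For a finite set of ordinals $a$, let $O_a$ consist of the functions $\pi_x\restriction(a\cap x)$, where $x$ is a set of ordinals.

\begin{definition}\label{def_Ext}
An \textbf{ideal extender of length $\lambda$} is a sequence $\langle F_a : a\in[\lambda]^{<\omega}\rangle$ such that:
\begin{enumerate}
\item $F_a$ is a proper filter on $O_a$ containing $\{f:\dom(f)=a\}$;
\item if $a\subseteq b$, then $F_b$ projects to $F_a$ under $f\mapsto f\restriction a$;
\item if $A$ is $F_a$-positive and $u(f)\le\max\rng(f)$ for all $f\in A$, then for some $\beta<\lambda$ the set $\{f\in O_{a\cup\{\beta\}} : f\restriction a\in A\text{ and }u(f\restriction a)=f(\beta)\}$ is positive.
\end{enumerate}
It is an \textbf{extender} if every $F_a$ is an ultrafilter. It has \textbf{critical point} $\kappa<\lambda$ if it gives measure one to ``$f(\alpha)=\alpha$'' for each $\alpha<\kappa$, and to ``$f(\kappa)<\kappa$''. It is then \textbf{short} if it gives measure one to ``$f(\alpha)<\kappa$'' for each $\alpha<\lambda$.
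\end{definition}

An extender $E$ is \textbf{derived from} an embedding $j$ if $D\in E_a\iff(j\restriction a)^{-1}\in j(D)$. We write $j_E:V\to M_E$ for the ultrapower by $E$.

For $X\prec H_\chi$, let $\tr_a(X)$ be $X\cap a$ in the case of towers, and $\pi_X\restriction a$ in the case of ideal extenders.

\begin{definition}
Let $\vec F$ be a normal tower or an ideal extender. It is a \textbf{canonical projection of NS} if there is a stationary set $R$ of elementary submodels of some $H_\chi$ such that for all $a$ and $D$,
\[
D\in F_a\iff \tr_a(X)\in D\text{ for almost all }X\in R.
\]
A model $X\prec H_\chi$ with $\vec F\in X$ is \textbf{good} if $\tr_a(X)\in D$ whenever $a\in X$ and $D\in F_a\cap X$.
\end{definition}

A witness $R$ can be lifted to any larger $\chi$. Pressing down gives the first part of the next fact, and the second part is immediate from the definitions.

\begin{fact}[see {\cite[Lemma 2.14]{Cox}}]\label{fact_Good}
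If $R$ witnesses that $\vec F$ is a canonical projection of $\NS$, then almost all $X\in R$ are good. If $\vec F$ consists of ultrafilters and stationarily many $X\prec H_\chi$ are good, then $\vec F$ is a canonical projection of $\NS$.
\end{fact}

Note that if $X$ is good for an ideal extender with critical point $\kappa$, then $\pi_X$ is the identity on $X\cap\kappa$ and $\pi_X(\kappa)<\kappa$. Hence $X\cap\kappa\in\kappa$.

\section{A question of Cox}\label{sec_ZFC}

A tower of successor height amounts to a single normal ideal, and is covered by Theorem~\ref{thm_Burke}. The next theorem settles all other heights above $\omega$.

\begin{theorem}\label{thm_Towers}
Let $\lambda>\omega$ be a limit ordinal. The following are equivalent:
\begin{enumerate}
\item $\lambda$ is inaccessible;
\item every normal tower of height $\lambda$ is a canonical projection of $\NS$.
\end{enumerate}
Moreover, if $\lambda$ is not inaccessible and $\kappa<|V_\lambda|$ is regular and uncountable, then there is a counterexample to (2) whose filters are $\kappa$-complete and concentrate on sets of size less than $\kappa$.
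\end{theorem}

In particular there is a counterexample of height $\omega+\omega$ that concentrates on countable sets.

The proof is a diagonal argument. We define sets $B_i$ such that every model belongs to one of the $B_i$ that it contains, and we take the least tower of ideals that makes all $B_i$ null. If this tower were improper, there would be a wellfounded derivation of that fact. The $B_i$ are defined so that a model which correctly guesses the derivation traces an infinite descending path through it.

The guessing is done by a form of the two-cardinal diamond principle, which is known to hold above $2^{<\kappa}$ (Donder--Matet~\cite{DM}; see also Shioya~\cite{Shioya}). We include a proof of the form we need, using games of the kind found in \cite{Velickovic} and \cite{FM}.

\begin{lemma}\label{lem_Guess}
Let $\kappa$ be regular and uncountable, and let $\theta>2^{<\kappa}$ be regular. There is a function $d:\wp_\kappa(\theta)\to H_\kappa$ such that, for every regular $\chi>\theta$ and all $p,q\in H_\chi$, some $X\prec H_\chi$ satisfies
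\[
p,q\in X,\qquad |X|<\kappa,\qquad X\cap\kappa\in\kappa,\qquad d(X\cap\theta)=\pi_X(p).
\]
\end{lemma}

\begin{proof}
Since $|H_\kappa|=2^{<\kappa}$, there are pairwise disjoint stationary sets $S_t\subseteq\theta\cap\mathrm{cof}(\omega)$ for $t\in H_\kappa$. Put $d(x)=t$ if $\sup x\in S_t$, and $d(x)=\emptyset$ if there is no such $t$.

Given $p$ and $q$, compute Skolem hulls and types in $(H_\chi,\in,\lhd,p,q,\kappa)$, where $\lhd$ is a wellorder. To each $b\in{}^\omega\theta$ assign a pair $(\delta,\Phi)$, where $\delta<\kappa$ satisfies $\Sk(\delta\cup\rng b)\cap\kappa=\delta$, and $\Phi$ is the complete type of $b$ over $\delta$. At most $2^{<\kappa}$ pairs arise. For each of them consider the following game. In round $n$, player I chooses $\alpha_n<\theta$, and II chooses $\beta_n\in(\alpha_n,\theta)$. Player II wins if $\langle\beta_n:n<\omega\rangle$ realizes $\Phi$. This game is closed for II, hence determined.

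Suppose I had a winning strategy in every one of these games. As $\theta>2^{<\kappa}$ is regular, we could choose each $\beta_n$ above the moves of all these strategies. The resulting sequence would defeat the strategy for its own pair. So II has a winning strategy for some pair $(\delta,\Phi)$.

The hulls $\Sk(\delta\cup\rng b)$, for $b$ realizing $\Phi$, are isomorphic over $\delta\cup\{p,\kappa\}$. Thus all of them meet $\kappa$ in $\delta$, and all collapse $p$ to the same $t\in H_\kappa$. Choose $\eta\in S_t$ above $\kappa$ that is closed under II's strategy and satisfies $\Sk(\eta)\cap\theta=\eta$. Let I play a sequence cofinal in $\eta$, and let $b$ be II's response. Then $X=\Sk(\delta\cup\rng b)$ has $\sup(X\cap\theta)=\eta$, so $d(X\cap\theta)=t=\pi_X(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_Towers}]
That (1) implies (2) is Theorem~\ref{thm_Burke}. Suppose that $\lambda$ is not inaccessible. The cardinal $\Lambda=|V_\lambda|$ is a strong limit, and $\mu:=\cf(\Lambda)=\cf(\lambda)\le\lambda\le\Lambda$. If $\mu=\Lambda$ then $\lambda$ would be inaccessible, so $\mu<\Lambda$.

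Fix a regular uncountable $\kappa<\Lambda$. Choose a continuous increasing sequence of cardinals $\langle\theta_i:i<\mu\rangle$, cofinal in $\Lambda$, such that $\theta_0$ is regular,
\[
\theta_0>\mu+2^{<\kappa},\qquad\text{and}\qquad\theta_{i+1}\ge 2^{2^{\theta_i}}\text{ for all }i<\mu.
\]
Let $d$ be given by Lemma~\ref{lem_Guess} for $\kappa$ and $\theta_0$.

Put $Z=Z_{\kappa,\Lambda}$. Let $\mathcal A_i$ be the algebra of those $A\subseteq Z$ for which the truth of ``$x\in A$'' depends only on $x\cap\theta_i$, and let $\mathcal A=\bigcup_{i<\mu}\mathcal A_i$. We identify $\mathcal A_i$ with $\wp(Z_{\kappa,\theta_i})$. Let $A_\xi=Z$ for $\xi<\theta_0$, and let $\langle A_\xi:\theta_i\le\xi<\theta_{i+1}\rangle$ list $\mathcal A_i$. Then
\begin{equation}\label{eq_List}
\mathcal A_i=\{A_\xi:\xi<\theta_{i+1}\}\quad\text{for all }i<\mu.
\end{equation}

\smallskip
\emph{The run of a set.} Let $x\in Z$ and $t=d(x\cap\theta_0)$. Start with $i_0=0$. At stage $n$ we are given $i_n\in x\cap\mu$, and we look for the least $\xi\in x\cap\theta_{i_n+1}$ such that:
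\begin{enumerate}
\item[(a)] $x\in A_\xi$;
\item[(b)] $t$ is a function and $t(\pi_x(\xi))=(r,\pi_x(i))$ for some ordinal $r$ and some $i\in x\cap\mu$;
\item[(c)] if $n>0$, then this $r$ is less than $r_{n-1}$.
\end{enumerate}
If there is no such $\xi$, the run halts. Otherwise we set $\xi_n=\xi$, $r_n=r$ and $i_{n+1}=i$. By (c), every run halts. Let $\tau(x)\in x\cap\mu$ be the largest of the $i_n$ that were defined, and put
\[
B_i:=\{x\in Z:\tau(x)<i\}\qquad(i<\mu).
\]

Because $\mu<\theta_0$, stage $n$ depends only on the earlier stages and on $x\cap\theta_{i_n+1}$. This is where we use that $\Lambda$ is singular. So if $\tau(x)<i$, every $y\in Z$ with $y\cap\theta_i=x\cap\theta_i$ has the same run as $x$. Therefore $B_i\in\mathcal A_i$.

\smallskip
\emph{The ideal.} Define $I_\rho\subseteq\mathcal A$ by recursion on the ordinal $\rho$. A set $A\in\mathcal A$ belongs to $I_\rho$ if there are $i<\mu$, $\beta<\Lambda$ and sets $D_\alpha\in\mathcal A_i$ for $\alpha<\theta_i$, each either empty or in $\bigcup_{\rho'<\rho}I_{\rho'}$, such that
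\begin{equation}\label{eq_Rule}
A\ \subseteq\ B_i\ \cup\ \{x:\beta\notin x\}\ \cup\ \{x:\exists\alpha\in x\cap\theta_i\ \ x\in D_\alpha\}.
\end{equation}
Let $I=\bigcup_\rho I_\rho$. Then $I$ is closed downward in $\mathcal A$, and it contains each $B_i$ and each set $\{x:\beta\notin x\}$. Each $I\cap\mathcal A_i$ is closed under diagonal unions indexed by $\theta_i$. It is also closed under unions of length $\beta<\kappa$, by \eqref{eq_Rule} and because $\beta\in x$ implies $\beta\subseteq x$.

\begin{claim}\label{clm_Proper}
$Z\notin I$.
\end{claim}

\begin{proof}
Suppose $Z\in I$. For each $\xi$ with $A_\xi\in I$, let $\rho(\xi)$ be least such that $A_\xi\in I_{\rho(\xi)}$, and let $\ell(\xi)$ be an index $i$ that witnesses this in \eqref{eq_Rule}. Let $p$ be the function $\xi\mapsto(\rho(\xi),\ell(\xi))$. Take $X\prec H_\chi$ as in Lemma~\ref{lem_Guess}, containing $p$ and a tuple of all the objects defined so far. Let $x=X\cap\Lambda\in Z$.

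The run of $x$ uses $t=\pi_X(p)$, which is the function
\[
\pi_x(\xi)\mapsto\big(\pi_X(\rho(\xi)),\pi_x(\ell(\xi))\big)\qquad(\xi\in x,\ A_\xi\in I).
\]
So for $\xi\in x$, conditions (a)--(c) say exactly that $x\in A_\xi\in I$ and, if $n>0$, that $\rho(\xi)<\rho(\xi_{n-1})$. Also $i_{n+1}=\ell(\xi_n)$ whenever $\xi_n$ is defined. We show that this run never halts, which is absurd.

It does not halt at stage $0$, since $\xi=0$ is a candidate. Suppose $\xi_n$ is defined, and let $i=i_{n+1}=\ell(\xi_n)$. By elementarity, $X$ contains some $\beta$ and $\langle D_\alpha:\alpha<\theta_i\rangle$ that witness $A_{\xi_n}\in I_{\rho(\xi_n)}$. We have $x\in A_{\xi_n}$ and $\beta\in x$. Also $x\notin B_i$, because $\tau(x)\ge i_{n+1}=i$. By \eqref{eq_Rule}, $x\in D_\alpha$ for some $\alpha\in x\cap\theta_i$.

The set $D_\alpha$ lies in $X\cap\mathcal A_i$. Being nonempty, it lies in $I_{\rho'}$ for some $\rho'<\rho(\xi_n)$. By \eqref{eq_List} and elementarity, $D_\alpha=A_\xi$ for some $\xi\in x\cap\theta_{i+1}$. This $\xi$ is a candidate at stage $n+1$, so $\xi_{n+1}$ is defined.
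\end{proof}

By Claim~\ref{clm_Proper}, each $I\cap\mathcal A_i$ is a proper, normal, $\kappa$-complete ideal on $Z_{\kappa,\theta_i}$. These ideals project to one another, as they are restrictions of the same $I$. Their dual filters generate a normal tower $\vec F$ of height $\lambda$.

Suppose $\vec F$ is a canonical projection of NS. By Fact~\ref{fact_Good} there is a good $X\prec H_\chi$ containing $\kappa$ and $\langle\theta_i,B_i:i<\mu\rangle$. Then
\begin{equation}\label{eq_Avoid}
X\cap\theta_i\in Z_{\kappa,\theta_i}\setminus B_i\quad\text{for all }i\in X\cap\mu.
\end{equation}
In particular $|X\cap\mu|\le|X\cap\theta_0|<\kappa$. The set $x=X\cap\Lambda$ is the union of the sets $X\cap\theta_i$ in \eqref{eq_Avoid}, so $x\in Z$. Now $i=\tau(x)+1$ belongs to $X\cap\mu$, and $x\in B_i$. Since $B_i\in\mathcal A_i$, also $X\cap\theta_i\in B_i$. This contradicts \eqref{eq_Avoid}.
\end{proof}

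We turn to ideal extenders. Their measure one sets can mention only finitely many values of a collapsing map, so a different argument is needed.

\begin{theorem}\label{thm_IdealExt}
Let $\kappa\ge\omega_2$ be regular. For a proper class of $\lambda$, there is a short ideal extender with critical point $\kappa$ and length $\lambda$ that is not a canonical projection of $\NS$.
\end{theorem}

For the rest of this section, all ideal extenders are short with critical point $\kappa$. A stationary $S\subseteq Z_{\kappa,\lambda}$, where $\lambda>\kappa$, \textbf{induces} one of length $\lambda$: put $D\in F_a$ if $\pi_x\restriction a\in D$ for almost all $x\in S$. Clause (3) of Definition~\ref{def_Ext} follows by pressing down. The union of a chain of ideal extenders of increasing lengths is an ideal extender. So is the coordinatewise intersection of a nonempty family of ideal extenders of the same length, because a set is positive for the intersection exactly when it is positive for some member.

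For each $\beta<\kappa$ of cofinality $\omega$, fix a cofinal $c_\beta\subseteq\beta$ of order type $\omega$. If $\alpha<\theta$ belong to $x$, and $\pi_x(\theta)$ is below $\kappa$ and has cofinality $\omega$, put
\[
h_{\alpha,\theta}(x):=|c_{\pi_x(\theta)}\cap\pi_x(\alpha)|<\omega.
\]
This depends only on $\pi_x\restriction\{\alpha,\theta\}$. Any assertion about $h_{\alpha,\theta}(x)$ is understood to include that it is defined.

\begin{lemma}\label{lem_Unbounded}
Suppose $\kappa\le\gamma$ and $2^{2^\gamma}<\theta<\gamma'$, with $\theta$ regular. There is $\alpha<\theta$ such that for every stationary $T\subseteq Z_{\kappa,\gamma}$ and every $n<\omega$, the set
\[
\{x\in Z_{\kappa,\gamma'}:x\cap\gamma\in T\text{ and }h_{\alpha,\theta}(x)\ge n\}
\]
is stationary.
\end{lemma}

\begin{proof}
Otherwise a single pair $(T,n)$ is a counterexample for all $\alpha$ in an unbounded set $A\subseteq\theta$. Let
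\[
T^*=\{x\in Z_{\kappa,\gamma'}:x\cap\gamma\in T,\ \theta\in x,\ \cf(\pi_x(\theta))=\omega\}.
\]
We check that $T^*$ is stationary. Given $F:[\gamma']^{<\omega}\to\gamma'$, choose $\beta\in(\gamma,\theta)$ of cofinality $\omega$ such that the $F$-closure of $\beta\cup\{\theta\}$ meets $\theta$ in $\beta$. Let $c\subseteq\beta$ be countable and cofinal. For almost all $y\subseteq\gamma$, the $F$-closure of $y\cup c\cup\{\theta\}$ meets $\gamma$ in $y$. For such a $y\in T$, this closure is in $T^*$.

By normality of NS, almost all $x\in T^*$ satisfy $h_{\alpha,\theta}(x)<n$ for all $\alpha\in A\cap x$. But for almost all $x\in T^*$ the set $A\cap x$ is cofinal in $x\cap\theta$, and then these values are unbounded in $\omega$.
\end{proof}

The last step of the next proof rests on a familiar phenomenon (compare Henkin~\cite{Henkin}): an inverse system of length $\omega_1$ with surjective maps can have empty limit.

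\begin{proof}[Proof of Theorem~\ref{thm_IdealExt}]
Starting from any cardinal $\lambda_0>\kappa$, choose a continuous sequence of cardinals $\langle\lambda_i:i\le\omega_1\rangle$ and regular cardinals $\theta_i$ with $2^{2^{\lambda_i}}<\theta_i<\lambda_{i+1}$. Assume toward a contradiction that for every limit $\delta\le\omega_1$, all ideal extenders of length $\lambda_\delta$ are canonical projections of NS.

Let $\alpha_i$ be given by Lemma~\ref{lem_Unbounded} for $\lambda_i,\theta_i,\lambda_{i+1}$, and write $h_i=h_{\alpha_i,\theta_i}$. For $\delta<\omega_1$ and $b:\delta\to\omega$ let
\[
S_b=\{x\in Z_{\kappa,\lambda_\delta}:h_i(x)\ge b(i)\text{ for all }i<\delta\}.
\]

\begin{claim}\label{clm_Indep}
Each $S_b$ is stationary, and the ideal extender $\vec F^b$ that it induces extends $\vec F^{b\restriction\varepsilon}$ for all $\varepsilon<\delta$.
\end{claim}

\begin{proof}
We use induction on $\delta$. If $x\in S_b$ then $x\cap\lambda_\varepsilon\in S_{b\restriction\varepsilon}$. So it is enough to show that $S_b$ is stationary and that $\vec F^{b\restriction\varepsilon}$-positive sets are $\vec F^b$-positive. The case $\delta=0$ is trivial, and the successor case follows from Lemma~\ref{lem_Unbounded}.

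For limit $\delta$, the union $\vec F$ of the $\vec F^{b\restriction\varepsilon}$ is an ideal extender of length $\lambda_\delta$. By assumption it is a canonical projection of NS, say via $R$. Almost all $X\in R$ satisfy $X\cap\kappa\in\kappa$, and also the countably many measure one conditions
\[
\pi_X(\lambda_i)<\kappa\quad\text{and}\quad h_i(X\cap\lambda_\delta)\ge b(i)\qquad(i<\delta).
\]
So $X\cap\lambda_\delta\in S_b$ for almost all $X\in R$. If $D$ is $F_a$-positive, then stationarily many of these $X$ have $\pi_X\restriction a\in D$. Their intersections with $\lambda_\delta$ form a stationary subset of $S_b$, as required.
\end{proof}

For an ordinal $i=\omega\cdot\zeta+n$ with $n<\omega$, write $n(i)=n$. Let $T_\delta$ be the set of finite-to-one functions $b:\delta\to\omega$ such that
\begin{equation}\label{eq_Tree}
|\{k<i:b(k)\le n(i)\}|\le b(i)\quad\text{for all }i<\delta.
\end{equation}
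For $\delta<\delta'<\omega_1$, restriction maps $T_{\delta'}$ onto $T_\delta$. Indeed, given $b\in T_\delta$ and an injection $e:[\delta,\delta')\to\omega$, extend $b$ by
\[
b(i)=e(i)+n(i)+1+|\{k<\delta:b(k)\le n(i)\}|.
\]
At most $n$ of the new arguments receive a value $\le n$, so the extension is in $T_{\delta'}$. In particular each $T_\delta$ is nonempty.

By Claim~\ref{clm_Indep}, the ideal extenders $\bigcap_{b\in T_\delta}\vec F^b$, for $\delta<\omega_1$, therefore form a chain. Let $\vec H$ be its union, which has length $\lambda_{\omega_1}$. Let $i<\omega_1$ and let $s\subseteq i$ be finite. By \eqref{eq_Tree}, the inequality
\begin{equation}\label{eq_Finite}
|\{k\in s:h_k(x)\le n(i)\}|\le h_i(x)
\end{equation}
holds on $S_b$ for every $b\in T_{i+1}$. It mentions finitely many values of $\pi_x$, so it has measure one for $\vec H$.

By assumption there is an $\vec H$-good $X$ containing the sequences chosen above. As $\omega_1<\kappa$ and $X\cap\kappa\in\kappa$, we have $\omega_1\subseteq X$. So $x=X\cap\lambda_{\omega_1}$ satisfies \eqref{eq_Finite} for all $i$ and $s$. However, there are $n<\omega$ and a limit $\delta<\omega_1$ such that $h_k(x)=n$ for infinitely many $k<\delta$. Then \eqref{eq_Finite} fails for $i=\delta+n$ and a large enough $s$.
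\end{proof}

\section{A local characterization of supercompactness}\label{sec_Super}

Cox proves Theorem~\ref{thm_Cox} by verifying Magidor's reflection criterion~\cite{Magidor}. Local forms of that criterion lead to subcompactness (see Hayut--Magidor~\cite{HM}), and recovering a measure from them costs an extra exponential. We instead pull the existence of a measure back from a generic ultrapower into $M_E$. The extenders in this section are not assumed to be short.

\begin{theorem}\label{thm_Local}
Let $\kappa$ be regular and uncountable, and let $\gamma=\gamma^{<\kappa}\ge\kappa$.
\begin{enumerate}
\item\label{item_Down} Suppose $E$ is an extender with critical point $\kappa$ and length $\lambda$ that is a canonical projection of $\NS$. Suppose that $2^\gamma<|\lambda|$, or that GCH holds and $\gamma^+<\lambda$. Then $\wp(\gamma)\subseteq M_E$, and $\kappa$ is $\gamma$-supercompact in both $V$ and $M_E$.
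\item\label{item_Up} If $\kappa$ is $\gamma$-supercompact, then some short extender with critical point $\kappa$ and length $\gamma^+$ is a canonical projection of $\NS$.
\end{enumerate}
\end{theorem}

Suppose $R\subseteq\wp(H_\chi)$ witnesses that an extender $E$ of length $\lambda$ is a canonical projection of NS. Then $M_E$ is wellfounded: a descending sequence $\langle[a_n,f_n]:n<\omega\rangle$ of its ordinals would make $\langle f_n(\pi_X\restriction a_n):n<\omega\rangle$ descending for almost all $X\in R$. We take $M_E$ to be transitive.

Let $j:V\to N$ be a generic ultrapower by $\NS\restriction R$, with the wellfounded part of $N$ transitivized. By normality $j[H_\chi]\in N$, so $H_\chi$ and $j\restriction H_\chi$ belong to $N$ (see \cite{Foreman}). By \L o\'s's theorem $E$ is derived from $j$. So there is an elementary factor map
\[
k:M_E\to N\qquad\text{with}\qquad k\circ j_E=j,\quad k\restriction\lambda=\mathrm{id}.
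\]
The following lemma is the main step of Cox's proof, transferred to this setting.

\begin{lemma}\label{lem_Power}
If $\gamma$ is an infinite cardinal and $(2^\gamma)^{M_E}<\lambda$, then $V$, $M_E$ and $N$ have the same subsets of $\gamma$, and hence the same $H_{\gamma^+}$. The hypothesis holds if $2^\gamma<|\lambda|$, or if GCH holds and $\gamma^+<\lambda$.
\end{lemma}

\begin{proof}
Let $\eta=(2^\gamma)^{M_E}$, and let $e\in M_E$ map $\eta$ onto $\wp(\gamma)^{M_E}$. The map $k$ fixes all ordinals $\le\eta$, and hence all subsets of $\gamma$ in $M_E$. So $k(e)=e$, and this function maps $\eta$ onto $\wp(\gamma)^N$. Therefore $\wp(\gamma)^V\subseteq\wp(\gamma)^N\subseteq M_E\subseteq V$. For the last assertion, note that $|\eta|\le2^\gamma$ in $V$, and that under GCH $\eta=(\gamma^+)^{M_E}\le\gamma^+$.
\end{proof}

For the other direction we adapt the closure argument behind Theorem~\ref{thm_Burke}.

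\begin{lemma}\label{lem_Closure}
Let $E$ be an extender with critical point $\kappa$ and length $\lambda$, and let $\mathfrak A$ be an expansion of $(H_\chi,\in,\{E\})$ in a countable language. Suppose $W\prec\mathfrak A$ and $W\cap\lambda=\delta$ is an ordinal. Suppose $E\restriction\delta$ is derived from an elementary $i:V\to M$, where $M$ is transitive and closed under $|W|$-sequences. Then some $X\prec\mathfrak A$ is $E$-good. If $|W|<i(\kappa)$, we can take $|X|<\kappa$.
\end{lemma}

\begin{proof}
The set $i[W]$ belongs to $M$ and is elementary in $i(\mathfrak A)$. If $a\in W\cap[\lambda]^{<\omega}$ and $D\in W\cap E_a$, then $a\subseteq\delta$, and so
\[
\pi_{i[W]}\restriction i(a)=(i\restriction a)^{-1}\in i(D).
\]
Thus in $M$ the model $i[W]$ is $i(E)$-good and has size $|W|$. Now use elementarity of $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_Local}]
For \eqref{item_Down}, take $j$, $N$ and $k$ as above. By Lemma~\ref{lem_Power}, the models $V$, $M_E$ and $N$ have the same $H_{\gamma^+}$. Since $\gamma^{<\kappa}=\gamma$, this set contains all $\gamma$-sequences of subsets of $\wp_\kappa(\gamma)$. So it suffices to show that $\kappa$ is $\gamma$-supercompact in $M_E$.

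Suppose first that $j_E(\kappa)>\gamma$. Then $j$ has critical point $\kappa$, and $j(\kappa)>k(\gamma)=\gamma$. The set
\[
U=\{A\in\wp(\wp_\kappa(\gamma))^V:j[\gamma]\in j(A)\}
\]
belongs to $N$, because $j\restriction H_\chi\in N$. It is a fine ultrafilter that is normal and $\kappa$-complete for sequences in $V$, and hence for sequences in $N$. So $N$ satisfies that $\kappa$ is $\gamma$-supercompact. As $k$ fixes $\kappa$ and $\gamma$, so does $M_E$.

Now suppose $j_E(\kappa)\le\gamma$. Let $\kappa_0=\kappa$ and $\kappa_{n+1}=j_E(\kappa_n)$. By Kunen's theorem, $M_E$ omits a subset of $\sup_n\kappa_n$. Since $\wp(\gamma)\subseteq M_E$, there is a least $m$ with $\kappa_m>\gamma$. Inductively, $\kappa_n$ is inaccessible in $M_E$ for $n\le m$; and for $n<m$ it is inaccessible in $V$, with $V_{\kappa_n}\subseteq M_E$.

We show for $1\le n\le m$ that $\kappa$ is ${<}\kappa_n$-supercompact in $M_E$. For $n=1$, apply the first case to the cardinals $\delta=\delta^{<\kappa}$ in $[\kappa,\kappa_1)$. Suppose it holds for some $n<m$. Then $\kappa$ is ${<}\kappa_n$-supercompact in $V$, so $\kappa_1$ is ${<}\kappa_{n+1}$-supercompact in $M_E$. A cardinal that is supercompact up to a supercompact cardinal is itself supercompact \cite[\S22]{Kanamori}. Applying this to $\kappa<\kappa_1$ in $(V_{\kappa_{n+1}})^{M_E}$ completes the induction. The case $n=m$ proves \eqref{item_Down}.

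For \eqref{item_Up}, let $i:V\to M$ witness $\gamma$-supercompactness, and let $E$ be the extender of length $\gamma^+$ derived from $i$. It is short, because $i(\kappa)>(\gamma^+)^M=\gamma^+$. Every $\mathfrak A$ as in Lemma~\ref{lem_Closure} has an elementary submodel $W$ of size $\gamma$ with $W\cap\gamma^+\in\gamma^+$. So there are stationarily many $E$-good models of size less than $\kappa$, and Fact~\ref{fact_Good} applies.
\end{proof}

\begin{corollary}
Theorem~\ref{thm_Cox} remains true without the word ``short''. Moreover, if $\nu>\kappa$ is a strong limit cardinal, then $\kappa$ is ${<}\nu$-supercompact if and only if, for cofinally many $\lambda<\nu$, some extender with critical point $\kappa$ and length $\lambda$ is a canonical projection of $\NS$.
\end{corollary}

Under GCH, Theorem~\ref{thm_Local} places $\gamma$-supercompactness between the consecutive lengths $\gamma^+$ and $\gamma^++1$. Neither bound can be improved, already for $\gamma=\kappa^+$.

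\begin{theorem}\label{thm_Sharp}
Assume GCH, and suppose $\kappa$ is the least cardinal that is $\kappa^+$-supercompact.
\begin{enumerate}
\item No extender with critical point $\kappa$ and length greater than $\kappa^{++}$ is a canonical projection of $\NS$.
\item For some $\bar\kappa<\kappa$, a short extender with critical point $\bar\kappa$ and length $\bar\kappa^{++}$ is a canonical projection of $\NS$, although $\bar\kappa$ is not $\bar\kappa^+$-supercompact.
\end{enumerate}
\end{theorem}

\begin{proof}
If $E$ were a counterexample to (1), then by Theorem~\ref{thm_Local} $M_E$ would satisfy that $\kappa$ is $\kappa^+$-supercompact. But the least such cardinal in $M_E$ is $j_E(\kappa)$.

For (2), take $i:V\to M$ and $E$ as in the proof of Theorem~\ref{thm_Local}\eqref{item_Up}, with $\gamma=\kappa^+$. The model $M$ computes $\kappa^{++}$ and each $\wp(O_a)$, $a\in[\kappa^{++}]^{<\omega}$, correctly. Since $E$ is short, it is computed from $i\restriction V_{\kappa+1}$, which is in $M$ by GCH. So $E\in M$, and it is a short extender there.

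In $M$, let $\mathfrak A$ be an expansion of $(H^M_\chi,\in,\{E\})$ in a countable language. In $V$, take an $E$-good $X\prec H_{\chi'}$ of size less than $\kappa$ with $\mathfrak A\in X$, where $\chi'$ is large. Then $X\cap H^M_\chi$ belongs to $M$, is $E$-good, and is elementary in $\mathfrak A$. By Fact~\ref{fact_Good}, $E$ is a canonical projection of NS in $M$. Since $\kappa<i(\kappa)$, elementarity gives $\bar\kappa$.
\end{proof}

At inaccessible lengths we can say exactly which extenders are projections.

\begin{theorem}\label{thm_Inacc}
Let $E$ be an extender of inaccessible length $\lambda$ with critical point $\kappa<\lambda$. The following are equivalent:
\begin{enumerate}
\item $E$ is a canonical projection of $\NS$;
\item for every infinite cardinal $\gamma<\lambda$, $E\restriction\gamma$ is derived from an elementary $i:V\to M$, where $M$ is transitive and closed under $\gamma$-sequences.
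\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), take $j:V\to N$ as before, and fix $\gamma<\lambda$. The set
\[
U=\{A\in\wp(\wp(\gamma))^V:j[\gamma]\in j(A)\}
\]
belongs to $N$. Using a bijection in $H_\chi$, it is coded by a subset of a cardinal below $\lambda$. So $U\in V$ by Lemma~\ref{lem_Power}. It is a normal ultrafilter on $\wp(\gamma)$, so its ultrapower is wellfounded and closed under $\gamma$-sequences. For finite $a\subseteq\gamma$ we have $D\in E_a$ if and only if $\{x\subseteq\gamma:\pi_x\restriction a\in D\}\in U$. Hence $E\restriction\gamma$ is derived from the ultrapower map.

Assume (2). Since $\lambda$ is inaccessible, every $\mathfrak A$ as in Lemma~\ref{lem_Closure} has an elementary submodel $W$ with $W\cap\lambda=|W|<\lambda$. Lemma~\ref{lem_Closure} and Fact~\ref{fact_Good} give (1).
\end{proof}

\section{Precipitous towers and self-generic structures}\label{sec_Precip}

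By \cite[Theorem 5.2]{Cox}, a precipitous tower whose height has cofinality $\omega$ is a canonical projection of NS. Theorem~\ref{thm_Towers} shows in ZFC that precipitousness cannot be omitted. The assumption on the cofinality cannot be omitted either. Recall that a tower of ultrafilters whose height has uncountable cofinality always has a wellfounded ultrapower.

\begin{theorem}
If there is a supercompact cardinal, then some normal tower of ultrafilters, with height of cofinality $\omega_1$, is not a canonical projection of $\NS$.
\end{theorem}

\begin{proof}
Call an inaccessible $\kappa$ \emph{suitable} if there is a normal tower of height $\kappa+\omega_1$ consisting of $\kappa$-complete ultrafilters that concentrate on sets of size less than $\kappa$. Supercompact cardinals are suitable. Let $\kappa$ be the least suitable cardinal, let $\vec U$ be a witness, and put $\Lambda=|V_{\kappa+\omega_1}|$.

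Suppose $\vec U$ is a canonical projection of NS via $R$, and let $j:V\to N$ be a generic ultrapower by $\NS\restriction R$. Then $j$ has critical point $\kappa$. The extender of length $\Lambda$ derived from $j$ is computed from $\vec U$ as in the proof of Theorem~\ref{thm_Inacc}. So it lies in $V$, and it is a canonical projection of NS via $R$. By Lemma~\ref{lem_Power}, $V$ and $N$ have the same bounded subsets of $\Lambda$, and hence the same $V_{\kappa+\omega_1}$. Since $\vec U\in H_\chi\subseteq N$, the cardinal $\kappa$ is suitable in $N$. But the least suitable cardinal of $N$ is $j(\kappa)>\kappa$.
\end{proof}

Let $\vec F$ be a normal tower, and order its positive sets by inclusion modulo the filters. A model $X\prec H_\chi$ with $\vec F\in X$ is \textbf{self-generic} if every maximal antichain in $X$ has a member $A\in X$, say $A\subseteq\wp(a)$ with $a\in X$, such that $X\cap a\in A$. Self-generic models are good. A precipitous normal ideal on countable sets has stationarily many self-generic structures in each positive set (Cox--Zeman~\cite{CZ}). Question 6.3 of \cite{Cox} asks whether the same holds for every precipitous $\omega$-cofinal tower.

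\begin{theorem}\label{thm_SelfGen}
Assume GCH and let $\kappa$ be supercompact. In a forcing extension there is a precipitous normal tower, whose height is a cardinal of cofinality $\omega$, with only nonstationarily many self-generic structures.
\end{theorem}

As in the examples in Section 4 of \cite{Burke}, each filter will be an intersection of supercompactness measures. We obtain a binary tree of measures by varying Silver's master condition argument. See \cite{Cummings} for the standard facts about Easton iterations that we use.

\begin{proof}
For inaccessible $\alpha$ let $\theta^\alpha_0=\alpha^+$ and $\theta^\alpha_{n+1}=\aleph_{\theta^\alpha_n+1}$. Force with the Easton support iteration of length $\kappa+1$ that uses the full support product $\mathbb Q_\alpha=\prod_{n<\omega}\mathrm{Add}(\theta^\alpha_n,1)$ at each inaccessible $\alpha\le\kappa$. Write $\theta_n=\theta_n^\kappa$ and $\Lambda=\sup_n\theta_n$. Let $W=V[G][g]$ be the extension, where $g=\langle g_n:n<\omega\rangle$ is added at stage $\kappa$ and $g_n:\theta_n\to2$. Cardinals and GCH are preserved in $[\kappa,\Lambda)$, and $|V_\Lambda|=\Lambda$ in $W$. By Easton's lemma, every subset of $\wp_\kappa(\theta_n)$ in $W$ lies in $W_n=V[G][g_0,\dots,g_n]$.

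In $V$, let $j:V\to M$ witness that $\kappa$ is $\Lambda^+$-supercompact. Let $H$ be generic over $W$ for the part of the image iteration strictly between $\kappa$ and $j(\kappa)$. Lift $j$ to $j:V[G]\to M^*=M[G][g][H]$. The function $q_n=\bigcup_{\xi<\theta_n}j(g_n\restriction\xi)$ has domain $\eta_n=\sup j[\theta_n]<j(\theta_n)$, and $q=\langle q_n:n<\omega\rangle\in M^*$ is a master condition. Let $h=\langle h_n:n<\omega\rangle$ be $j(\mathbb Q_\kappa)$-generic over $W[H]$ below $q$. By closure, adding $H$ and $h$ adds no $\Lambda$-sequences of elements of $W$.

For $z\in{}^\omega2$, obtain $h^z$ from $h$ by resetting $h_n(\eta_n)$ to $z(n)$ for every $n$. The model $M^*$ contains all reals and $\langle\eta_n:n<\omega\rangle$, so $h^z$ is the image of $h$ under an automorphism of $j(\mathbb Q_\kappa)$ that lies in $M^*$. Thus $h^z$ is generic over $M^*$, and it extends $q$. So $j$ lifts to $j^z:W\to M^*[h^z]$. The restriction $j^z\restriction W_n$ depends only on $s=z\restriction(n+1)$, and therefore so does
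\[
U_s=\{A\in\wp(\wp_\kappa(\theta_n))^W:j[\theta_n]\in j^z(A)\}.
\]
Each $U_s$ has size less than $\Lambda$, so the whole indexed family lies in $W$. There it is a family of normal measures, and $U_s$ projects to $U_{s'}$ when $\emptyset\ne s'\subseteq s$. Also $U_s$ contains
\[
A_s=\{x\in\wp_\kappa(\theta_n):g_m(\sup(x\cap\theta_m))=s(m)\text{ for all }m\le n\}.
\]

In $W$, the filters $F_n=\bigcap\{U_s:s\in{}^{n+1}2\}$ generate a normal tower of height $\Lambda$. The sets $A_s$ of a given level are disjoint, so $F_n\restriction A_s=U_s$. Hence the $A_s$ are dense in the tower forcing. This forcing is thus Cohen forcing, and the generic ultrapower is the direct limit of the ultrapowers by the $U_s$ along the Cohen real.

For $z\in W$, the direct limit along $z$ embeds into $M^*[h^z]$, so it is wellfounded. Consider the tree of finite sequences $\langle(s_l,f_l):l\le m\rangle$ such that $s_0\subsetneq\dots\subsetneq s_m$, each $f_l$ represents an ordinal in the ultrapower by $U_{s_l}$, and the images of these ordinals in the ultrapower by $U_{s_m}$ are decreasing. This tree has no infinite branch in $W$. By absoluteness, applied to its set-sized subtrees, it has none in any forcing extension. So the tower is precipitous.

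Finally, suppose that in $W$ some $X\prec H_\chi$ with $\kappa,g\in X$ is self-generic. As $X$ is good, $X\cap\kappa\in\kappa$ and $|X\cap\theta_n|<\kappa$ for all $n$. Since $2^\omega<\kappa$, every real belongs to $X$, including the real $z$ given by $z(n)=g_n(\sup(X\cap\theta_n))$. Let $s_n=(z\restriction n)^\frown\langle1-z(n)\rangle$. Then $\{A_{s_n}:n<\omega\}$ is a maximal antichain in $X$, but $X\cap\theta_n\notin A_{s_n}$ for every $n$. This is a contradiction.
\end{proof}

\section{Questions}

For ideal extenders we have no classification comparable to Theorem~\ref{thm_Towers}. The proof of Theorem~\ref{thm_IdealExt} gives a counterexample at one of the lengths $\lambda_\delta$ without saying which. It also needs good models to contain all countable ordinals, which excludes $\kappa=\omega_1$.

\begin{question}
For which $\kappa<\lambda$ is every short ideal extender with critical point $\kappa$ and length $\lambda$ a canonical projection of $\NS$? Does Theorem~\ref{thm_IdealExt} hold for $\kappa=\omega_1$?
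\end{question}

The tree of measures in Theorem~\ref{thm_SelfGen} was obtained by forcing.

\begin{question}
Does the existence of a supercompact cardinal imply outright that some precipitous $\omega$-cofinal tower has only nonstationarily many self-generic structures?
\end{question}

\end{document}
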